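# Pareto Domination in Priced Timed Automata with Four Observers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multi-priced timed automaton (MPTA) accumulates several costs and rewards, called observers, along a run. The Pareto Domination Problem asks for an accepting run that respects an upper bound on each cost and a lower bound on each reward. Fränzle, Shirmohammadi, Swaminathan and Worrell proved the problem undecidable in general and decidable for three observers, leaving the case of four open.

We prove decidability for four observers, with any mix of costs and rewards. We also show that a procedure for five observers would decide whether an elliptic curve with a rational point of order two has positive rank. Our main tool is a transfer theorem for bilinear constraints, which turns a solution in a nonstandard model of arithmetic into an integer solution.

## 1 Introduction

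Multi-priced timed automata extend timed automata [2] with *observers*. These variables grow at location-dependent rates and are never tested. When all observers are costs, or all are rewards, Pareto domination is decidable [8] and indeed PSPACE-complete [6]. Mixing the two kinds makes the problem Diophantine. Fränzle, Shirmohammadi, Swaminathan and Worrell [6] showed that it is undecidable for some large fixed number of observers. They decided it for three observers by reduction to a single quadratic constraint, and noted that for four their method leads to no known decidable class. The subsequent work of Scoones, Shirmohammadi and Worrell [11] admits negative rates, but concerns an approximate version of the problem.

Our main result, Theorem 10, is that the exact problem is decidable for four observers. This case involves a cubic inequality together with several quadratic ones. It is therefore not covered by the procedures for one quadratic equation [7], one quadratic inequality [4], or one cubic inequality in three variables [3].

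Section 4 explains why four is a natural stopping point. Five observers can express that a curve $y^2=x^3+Ax^2+Bx$ has infinitely many rational points. Descent decides this question if Tate–Shafarevich groups are finite [12, Chapter X], but we know of no unconditional algorithm.

Our procedure searches in parallel for a run and for a proof that none exists. To show termination we must turn a solution in a nonstandard model into a standard one. Section 5 sorts the coordinates of such a solution by order of magnitude. Section 6 proves the transfer theorem, and Section 7 applies it to MPTA. Three longer proofs are in the appendices.

We rely on the description of reachable values in [6]. Nonstandard solutions are a classical tool in Diophantine geometry [10], and a recursive theory is also combined with compactness in [9]. The idea of moving solutions along a quadric by an arithmetic group comes from [7].

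We obtain no complexity bound. We also do not determine the least number of observers for which the problem is undecidable; we show that it is at least five.

## 2 Background

**Quadratic equations.**

**Theorem 1** ([7]). *It is decidable whether one quadratic equation and finitely many strict or non-strict linear inequalities, all with rational coefficients, have a common integer solution.*

**Generic vectors.** A real vector is *generic* if its entries are linearly independent over $\mathbb Q$. A rational matrix that annihilates a generic vector is zero. In particular, a nonzero rational quadratic form has no generic critical point.

The *radical* of a trilinear form in one argument consists of the vectors that make the form vanish identically in the other two.

**Proposition 2.** *Let a nonzero rational trilinear form have a critical point $(v_1,v_2,v_3)$ with each $v_i$ generic. Let $n_1,n_2,n_3$ be the codimensions of its radicals. Then no $n_i$ is $1$, and if one is $2$ then the others are at least $4$.*

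*Proof.* Divide out the radicals. If some $n_i=1$, a nonzero rational matrix annihilates a generic vector, which is impossible.

If $n_3=2$, scale $v_3$ to $(1,\tau)$, with $\tau$ irrational. The form consists of rational matrices $B_0,B_1$ with
$$(B_0+\tau B_1)v_2=0,\qquad v_1^\top(B_0+\tau B_1)=0,\qquad v_1^\top B_1v_2=0 .$$
If $B_1z=0$ with $z$ rational, then $v_1^\top B_0z=0$, so $B_0z=0$ and $z=0$. The same holds on the left, so $B_1$ is invertible. The matrix $-B_1^{-1}B_0$ has orthogonal left and right eigenvectors for $\tau$. Thus $\tau$ is an irrational multiple root of its characteristic polynomial, and $n_1=n_2\ge4$. ∎

**Proposition 3.** *Let a nonzero rational ternary cubic form have a generic critical point $v$. Up to scaling, $v$ is defined over a cubic field, and the form is $x_1x_2x_3$ in the basis of conjugates of $v$. In particular it has no nontrivial rational zero.*

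*Proof.* A repeated factor would give a rational line through $v$. So the cubic curve is reduced and has at most three singular points. The conjugates of $v$ are singular and span the space, so there are exactly three. The lines joining them are components. A nonzero rational vector has conjugate, hence nonzero, coordinates in this basis. ∎

The second-order condition for a maximum also gives:

$$\text{if } zA(y)+B(y) \text{ has a local maximum at }(z_0,y_0),\text{ then } A(y_0)=0 \text{ and } \nabla A(y_0)=0. \tag{1}$$

**A theory of arithmetic.** Let $\mathsf T$ consist of the following sentences.

- (A1) The axioms of discretely ordered commutative rings, with division with remainder by each positive integer.
- (A2) For each irreducible integer binary form of degree at least two, the statement that it has no nontrivial zero.
- (A3) For each system as in Theorem 1 that has no integer solution, the statement that it has no solution.

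These sentences hold in $\mathbb Z$, and by Theorem 1 they form a recursive set.

Let $\mathfrak M$ be a model of $\mathsf T$ with fraction field $\mathbb F$. Embed $\mathbb F$ and $\mathbb R$ in a real closed field $\mathbb K$. An element of $\mathbb K$ is *finite* if its absolute value is bounded by an integer; it then has a real standard part $\operatorname{st}$. Finite elements of $\mathbb Q\mathfrak M$ are rational. By (A2), $\mathbb Q$ is algebraically closed in $\mathbb F$, so $\mathbb F$ is linearly disjoint from the algebraic numbers.

Write $x\equiv x^*\pmod N$ if $x-x^*\in N\mathfrak M^n$. Each $x^*\in(\mathbb Q\mathfrak M)^n$ is congruent to a rational vector $x^\circ$. If a rational quadratic polynomial takes a rational value at $x^*$, then by (A3) we can choose $x^\circ$ to give it the same value. We can simultaneously preserve the signs of finitely many rational affine forms.

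## 3 Multi-Priced Timed Automata and Their Values

An MPTA has finitely many locations, one initial and some accepting. It has finitely many clocks, which start at zero and grow at rate one. Each edge is guarded by a conjunction of constraints $z\le k$ or $z\ge k$, for clocks $z$ and $k\in\mathbb N$, and resets some clocks. Each location has a rate vector in $\mathbb N^d$, where $d$ is the number of observers. The *value* of a run is the sum of its delays, each multiplied by the rate vector of the current location.

Each observer is either a *cost* or a *reward*. A vector *dominates* $\gamma$ if it is at most $\gamma$ in each cost and at least $\gamma$ in each reward. Given an MPTA and $\gamma\in\mathbb Q_{\ge0}^d$, the *Pareto Domination Problem* asks whether the value of some accepting run dominates $\gamma$.

**Proposition 4** ([6, Propositions 2 and 8]). *From an MPTA one can compute finitely many tuples $(p_0,\dots,p_d)$ of affine maps $\mathbb N^n\to\mathbb N^d$ with coefficients in $\mathbb N$, with the following property. The values of accepting runs are exactly the convex combinations of $p_0(x),\dots,p_d(x)$, over all these tuples and all $x\in\mathbb N^n$.*

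For rates in $\mathbb Z$ the same holds with coefficients in $\mathbb Z$, by splitting each observer into positive and negative parts [11].

## 4 Five Observers and Elliptic Curves

**Theorem 5.** *Deciding whether an elliptic curve $y^2=x^3+Ax^2+Bx$, with $A,B\in\mathbb Z$, has positive rank over $\mathbb Q$ reduces to Pareto domination with one cost and four rewards.*

*Proof.* Using the Nagell–Lutz theorem, compute an integer $C\ge1$ exceeding the abscissae of all affine rational torsion points. An infinite group of rational points is dense in the real identity component. So the rank is positive exactly when the curve has a point $(X:Y:Z)$ in
$$(C,1,1)+\mathbb N(1,0,0)+\mathbb N(0,1,0)+\mathbb N(C,0,1). \tag{2}$$
The curve is given by $\det M=0$, where
$$M=\begin{pmatrix}X&-Y&0\\-Y&AX+BZ&X\\0&-X&Z\end{pmatrix}.$$
At a point of the curve in (2), $M$ has the positive kernel vector $(Y/X,1,X/Z)$.

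Put $s=L(X+Y+Z)$ for a large integer $L$. Let $p_0=0$, and for $j=1,2,3$ let
$$p_j=\bigl(s;\ s+M_{1j},\ s+M_{2j},\ s+M_{3j},\ s-M_{1j}-M_{2j}-M_{3j}\bigr).$$
The first entry is the cost, and all entries are linear forms with coefficients in $\mathbb N$. The rewards sum to four times the cost. Hence a convex combination $\sum\lambda_jp_j$ dominates $(1;1,1,1,1)$ exactly when
$$M(\lambda_1,\lambda_2,\lambda_3)^\top=0\quad\text{and}\quad s(\lambda_1+\lambda_2+\lambda_3)=1.$$
Such a combination exists exactly when $\det M=0$.

We realise these combinations by cyclically reset clocks $z_0,\dots,z_3$, as in [6, Section 4]. A run consists of rounds of four phases, and phase $j$ ends by resetting $z_j$. This edge has guard $z_j=1$, except in the first three phases of the first round. All rounds therefore have the same phase lengths $\lambda_0,\dots,\lambda_3$, which sum to one. In the first round, phase $j$ has rate $p_j$ evaluated at the base vector of (2). Each later round uses a freely chosen period vector instead. The automaton may accept after any round. ∎

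## 5 Weights and Initial Forms

Fix a model $\mathfrak M$ of $\mathsf T$ and vectors $x^*$ over $\mathfrak M$ and $\mu^*$ over $\mathbb F$.

**Weights.** The *weight* of $y\in\mathbb K^\times$ is its order of magnitude: $\operatorname{wt}y\le\operatorname{wt}y'$ means that $y/y'$ is finite. Written additively, weights form an ordered $\mathbb Q$-vector space $\Gamma$. We put $\operatorname{wt}0=-\infty$. Choose a homomorphism $g\mapsto t^g$ from $\Gamma$ to $\mathbb K_{>0}$ with $\operatorname{wt}t^g=g$.

A finite-dimensional $\mathbb Q$-subspace of $\mathbb K$ has a basis compatible with its filtration by weight. The weight of a rational combination of this basis is the largest weight of its terms. Choose such a basis, containing $1$, for the span of $1$ and the entries of $x^*$. Choose another for the span of the entries of $\mu^*$.

We use these bases as *adapted coordinates*, still written $x_j$ and $\mu_j$. There may be fewer of them than before. The old coordinates are rational affine forms in $x$ and rational linear forms in $\mu$, respectively. Each $x_j^*$ now has positive weight.

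**Initial forms.** Give the variables the weights $w_j=\operatorname{wt}x_j^*$ and $\beta_j=\operatorname{wt}\mu_j^*$. The weight of a polynomial $f$ is the largest weight of its monomials. Its *initial form* $\bar f$ is the sum of its terms of that weight. Put
$$\xi_j=\operatorname{st}(x_j^*/t^{w_j}),\qquad \nu_j=\operatorname{st}(\mu_j^*/t^{\beta_j}).$$
Then
$$\operatorname{st}\bigl(f(x^*,\mu^*)/t^{\operatorname{wt}f}\bigr)=\bar f(\xi,\nu).$$
Call $f$ *firm* if, in adapted coordinates, $f=0$ or $\bar f(\xi,\nu)\ne0$. Rational affine forms in $x$ and rational linear forms in $\mu$ are firm.

We will only compare weights of monomials of bounded degree. By Farkas' lemma, some $\mathbb Q$-linear map $\phi:\Gamma\to\mathbb R$ preserves these finitely many comparisons. For real $T>0$ write $T^g$ for $T^{\phi(g)}$.

Among the entries of $\hat\xi=(1,\xi)$, those of any one weight are independent over $\mathbb Q$, and likewise for $\nu$. Replace $t^g$ by $e^{\tau\phi(g)}t^g$. For all but countably many real $\tau$, this makes **$\hat\xi$ and $\nu$ generic**, which we assume from now on.

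We often regard affine forms as linear forms in $\hat x=(x_0,x)$, with $x_0=1$ of weight zero. Rational affine forms whose initial forms are independent together with $1$ can be taken as coordinates. Such a change transforms initial forms and limits by an invertible rational linear map, so we make it freely.

**Approximating sequences.** Fix a modulus $N$. Write $x_T\rightsquigarrow\eta$ if, along some sequence $T\to\infty$, the $x_T$ are rational vectors congruent to $x^*$ modulo $N$ and $x_{T,j}/T^{w_j}\to\eta_j$. For real vectors $\mu_T$, define $\mu_T\rightsquigarrow\nu'$ in the same way without the congruence. Along such sequences $f/T^{\operatorname{wt}f}\to\bar f(\eta,\nu')$.

If $(\eta,\nu')$ is close to $(\xi,\nu)$, any given firm polynomial therefore eventually has its original sign. If $N$ is sufficiently divisible, the old coordinates of $x_T$ are integers.

The simplest way to obtain $x_T\rightsquigarrow\eta$ is *rounding*: take the point of the congruence class nearest to the *target* $(\eta_jT^{w_j})_j$.

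## 6 Bilinear Systems in Three Real Unknowns

**Theorem 6.** *Let $a,b,c$ be rational polynomials, affine in $x$ and linear in $\mu=(\mu_1,\mu_2,\mu_3)$. Suppose that $x^*\in\mathfrak M^n$ and $\mu^*\in\mathbb F^3$ satisfy*
$$a=0,\qquad b=0,\qquad c\ge0, \tag{3}$$
*and that $a(x^*,\cdot)$ and $b(x^*,\cdot)$ are linearly independent. Fix finitely many firm polynomials, each homogeneous in $\mu$. Then (3) has a solution in $\mathbb Z^n\times\mathbb R^3$ at which they have the same signs as at $(x^*,\mu^*)$.*

Pass to adapted coordinates. It suffices to find approximating sequences of solutions with limits arbitrarily close to $P=(\xi,\nu)$.

By repeatedly cancelling initial forms, replace $a,b$ by a basis of their span with independent initial forms. There may now be fewer than two equations. Subtract a combination of them from $c$, so that $c=0$ or $\bar c$ is independent of their initial forms.

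Write $a=\sum a_j(x)\mu_j$, and similarly for $b$ and $c$. Let $\alpha_1,\alpha_2,\alpha_3$ be the weights of $a,b,c$. Let $\bar A(\hat x)$ be the coefficient matrix of the initial forms of the equations, and let $Z$ be their real zero set. Then $P\in Z$ and $\bar c(P)\ge0$.

These initial forms have independent gradients at $P$. Indeed, a dependence $y$ would make $(\hat\xi,\nu,y)$ a critical point of $y^\top\bar A(\hat x)\mu$; the derivative in $x_0$ vanishes by Euler's identity. Restricting $y$ to the least rational subspace containing it would then contradict Proposition 2. Thus $Z$ is an analytic manifold near $P$.

Call the system *singular* if $c\neq0$ and $\bar c\le0$ on $Z$ near $P$. The following is proved in Appendix A.

**Proposition 7.** *Theorem 6 holds for singular systems.*

From now on we may choose $(\eta,\nu')\in Z$ arbitrarily close to $P$ with $\bar c(\eta,\nu')>0$, unless $c=0$. Call the system *thin* if there are two equations and $\bar a,\bar b$ involve at most two independent linear forms in $\mu$.

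**Systems that are not thin.** We claim that $\bar A$ has full row rank on a dense subset of $Z$ near $P$. Given this, choose $(\eta,\nu')$ in that subset and obtain $x_T$ by rounding. The rescaled coefficient matrix of the equations tends to $\bar A(\eta)$. So the equations have solutions $\mu_T\rightsquigarrow\nu'$, as required.

No row of $\bar A(\hat\xi)$ vanishes, so the claim needs proof only when this matrix is $2\times3$ of rank one. Let $\Pi$ be its kernel, and let $y$ span its left kernel. The vector $y$ is generic, since $\bar a,\bar b$ are independent.

The map $z\mapsto y^\top\bar A(z)|_\Pi$ is onto the dual of $\Pi$. Otherwise $(\hat\xi,\nu'',y)$ would be critical for some nonzero $\nu''\in\Pi$. By Proposition 2, $\bar A$ would then vanish on the least rational subspace containing $\nu''$, making the system thin.

So there is $z$ with $y^\top\bar A(z)\nu=0$ and $y^\top\bar A(z)|_\Pi\neq0$. Subtracting a multiple of $\hat\xi$ makes $z_0=0$. The first condition lets us extend $z$ to a tangent vector of $Z$. By the second, $\bar A$ acquires rank two along a curve in $Z$ with that tangent. Analyticity gives the claim.

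**Thin systems.** Choose adapted coordinates so that $\bar a,\bar b$ involve only $\mu_1,\mu_2$. Put
$$u=\begin{pmatrix}a_1&a_2\\b_1&b_2\end{pmatrix},\qquad Q=\det u,$$
and let $\bar u$ be the corresponding block of $\bar A$. Then
$$y^\top\bar u\,e\neq0\quad\text{for all nonzero rational }y,e. \tag{4}$$
Otherwise a combination of $\bar a,\bar b$ would be a product of two nonzero rational linear forms, and could not vanish at $P$.

A rational space of singular $2\times2$ matrices violates (4), so $\det\bar u\ne0$ and $\bar Q=\det\bar u$. Since $\bar Q(\xi)=0$, this quadratic form is irreducible over $\mathbb Q$ and smooth at $\xi$.

Rounding no longer suffices, because we must control the value of $Q$. Appendix B proves the following statement, which holds for any positive real weights on the coordinates.

**Proposition 8.** *Let $u$ be a $2\times2$ matrix of rational affine forms with $\operatorname{wt}(a_1b_2)=\operatorname{wt}(a_2b_1)$, whose matrix of initial forms satisfies (4). There is a finite list $\mathcal L$ of nonzero rational affine forms with the following property. Let $\eta$ be a real zero of $\bar Q$ at which no entry of $\bar u$ and no initial form from $\mathcal L$ vanishes. Let $x^\circ\in\mathbb Q^n$.*

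1. *If $0<g<\operatorname{wt}Q$ and $\kappa\neq0$, then $x^\circ+N\mathbb Z^n$ contains a sequence $x_T\rightsquigarrow\eta$ with $Q(x_T)\sim\kappa T^g$.*
2. *If $u(x^\circ)\ne0$ and $\ell(x^\circ)\bar\ell(\eta)>0$ for all $\ell\in\mathcal L$, then it contains such a sequence with $Q(x_T)=Q(x^\circ)$.*

*One can take $\mathcal L=\emptyset$ if the entries of $\bar u$ are independent, and $\mathcal L=\{a_1,b_2\}$ if $\bar a_2=\bar b_1$ is their only relation.*

If $Q(x^*)$ is rational and $\eta$ is near $\xi$, then (A3) supplies an $x^\circ$ for part 2 with $Q(x^\circ)=Q(x^*)$.

When there are only two $\mu$-coordinates, $Q(x^*)=0$. We apply part 2 and take $\mu_T$ in the kernel of $u(x_T)$.

Suppose there are three. Then $\mu^*$ is a nonzero multiple of $h(x^*)$, where
$$h=(h_1,h_2,Q)=(a_1,a_2,a_3)\times(b_1,b_2,b_3).$$
In particular the third column $v=(a_3,b_3)^\top$ is nonzero. Put
$$\rho=\beta_3+\max(\operatorname{wt}a_3-\alpha_1,\ \operatorname{wt}b_3-\alpha_2)<0,$$
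and let $\bar v$ consist of the terms of $v$ that attain this maximum.

We may assume that $\bar v$ is not a rational combination $\theta_1\bar u_1+\theta_2\bar u_2$ of the columns of $\bar u$. Such a combination can involve only columns with $\beta_j=\beta_3-\rho>\beta_3$. Taking $\mu_j+\theta_j\mu_3$ as new coordinates then preserves all initial forms and lowers $\rho$. This can happen only finitely often.

It follows that $\det(\bar u_2,\bar v)$ is not a multiple of $\bar Q$. Otherwise $\det(\bar u_2,\bar v+\theta\bar u_1)=0$ for some $\theta$, and the entries of $\bar u_2$ are independent linear forms, so $\bar v+\theta\bar u_1\in\mathbb Q\bar u_2$. Hence $\bar h_1=\det(\bar u_2,\bar v)$, and we may choose $\eta$ with $\bar h_1(\eta)\ne0$.

Let
$$g=\operatorname{wt}h_1+\beta_3-\beta_1=\operatorname{wt}Q+\rho .$$
The element $Q(x^*)=h_1(x^*)\mu_3^*/\mu_1^*$ of $\mathbb Q\mathfrak M$ is nonzero and has weight at most $g$. Thus $g\ge0$.

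*The case $g>0$.* Apply Proposition 8(1) with $\kappa=\bar h_1(\eta)\nu_3'/\nu_1'$. Let $\mu_T$ be the multiple of $h(x_T)$ with first entry $\nu_1'T^{\beta_1}$. Its third entry has the right limit by the choice of $\kappa$, and its second by the equation $a=0$.

*The case $g=0$.* Now $k=Q(x^*)$ is a nonzero rational. By homogeneity we may take $\mu^*=\sigma h(x^*)$ with $\sigma=\pm1$. Then $\beta_3=0$, and $h_1,h_2$ are firm of weights $\beta_1,\beta_2$. On $Q=k$, the vectors $\mu_T=\sigma h(x_T)$ therefore have a limit near $\nu$ whenever $\eta$ is near $\xi$.

Proposition 8(2) now finishes the proof if $c=0$, if $\bar c(P)>0$, or if $\bar c$ does not involve $\mu_3$. Otherwise $\sigma(c_1h_1+c_2h_2)$ is firm of weight $\alpha_3$, and at leading order it cancels against $\sigma kc_3$. We absorb $\sigma$ into the $c_j$ and apply the next proposition, proved in Appendix C. The data are $\ell=kc_3$ and
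$$n(a_3)=\alpha_1+\rho,\qquad n(b_3)=\alpha_2+\rho,\qquad n(c_j)=\alpha_3-\beta_j .$$

**Proposition 9.** *Let $u$ be as above, with $Q(x^*)=k\in\mathbb Q\setminus\{0\}$. Let*
$$H=a_2b_3c_1-b_2a_3c_1+b_1a_3c_2-a_1b_3c_2$$
*be firm and nonzero. Suppose that $a_3,b_3,c_1,c_2$ have upper bounds $n(\cdot)$ on their weights, and that in each of the four products the weight of the first factor and the bounds of the other two sum to $\operatorname{wt}H$. Let $F=\ell+H$, with $\ell$ rational affine and $F(x^*)\ge0$. Then there are sequences $x_T\rightsquigarrow\eta$, with $\eta$ arbitrarily close to $\xi$, on which $Q=k$ and $F\ge0$.*

This completes the proof of Theorem 6. ∎

## 7 Pareto Domination Problem with Four Mixed Observers

Let $d=4$, and fix a tuple $(p_0,\dots,p_4)$ from Proposition 4. Let $\Phi$ state that, for some $x\ge0$, a convex combination of the $p_j(x)$ with rational coefficients dominates $\gamma$. Rational coefficients suffice by linear programming. After clearing denominators, $\Phi$ is an existential sentence of arithmetic.

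We search in parallel for an integer witness of $\Phi$ and for a proof of $\neg\Phi$ from $\mathsf T$. Either outcome gives the correct answer. If there is no such proof, then by the completeness theorem $\Phi$ has a witness $x^*$ in a model $\mathfrak M$ of $\mathsf T$. To prove termination we derive an integer witness from $x^*$.

**A basic solution.** Over $\mathbb F$, optimise one observer over the convex combinations that satisfy the other three constraints. Let $\lambda$ be an optimal vertex, with support $\{0,\dots,s\}$ after renumbering. Then $s\le3$. Moreover there are $s$ observers, which we call *tight*, whose constraints hold with equality and, together with $\sum\lambda_j=1$, determine $\lambda$ on its support. We may assume $\lambda_0\ge1/4$.

**A constant vertex.** The entries of $p_0(x^*)$ at costs and at tight observers are at most the corresponding entries of $4\gamma$. They are therefore integers. Replace each infinite entry, necessarily at a reward $y$, by an integer at least $4\gamma(y)$. Call the result $q\in\mathbb N^4$.

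The combination with $q$ in place of $p_0(x^*)$ still dominates $\gamma$ and satisfies the same tight equations. The conditions that $x\ge0$ and that $p_0(x)$ dominates $q$ are affine, and hence firm. If $s=0$, rounding now gives a witness.

**Elimination.** Let $s\ge1$, and put $d_j=p_j-q$ and $\delta=\gamma-q$. Some tight observer $e$ has $\delta(e)\neq0$, since otherwise $(1,0,\dots,0)$ would also solve the tight equations. For unknowns $\mu_1,\dots,\mu_s$ define
$$E=\frac1{\delta(e)}\sum_j\mu_jd_j(e),\qquad B_y=\pm\Bigl(\sum_j\mu_jd_j(y)-\delta(y)E\Bigr)\quad(y\ne e),$$
with sign $+$ for rewards and $-$ for costs. Suppose that
$$\mu\ge0,\qquad E-\sum_j\mu_j>0,\qquad B_y\ge0\quad(y\neq e). \tag{5}$$
Then coefficients $\mu_j/E$ on the $p_j$, with the remainder on $q$, give a convex combination dominating $\gamma$.

The vector $\mu^*=(\lambda_1,\dots,\lambda_s)$ satisfies (5), with $E=1$. Since $e$ is tight and all $p_j(e)$ are nonnegative, each product $\mu_j^*d_j(e)$ is finite. Both factors are firm, so the polynomial $E-\sum\mu_j$ has weight at most zero. Its value is $\lambda_0\ge1/4$, so it too is firm.

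Impose $B_y=0$ for the $s-1$ tight observers other than $e$. Convert all but one of the other $4-s$ inequalities $B_y\ge0$ into equations, using nonnegative slack variables. We obtain two equations and one inequality in three real unknowns. The equations are independent at $x^*$, because the tight constraints determine $\lambda$. All remaining conditions are signs of firm polynomials. Theorem 6 therefore gives an integer witness.

Instances with fewer observers can be padded with costs of rate zero. We have proved:

**Theorem 10.** *Pareto domination is decidable for MPTA with at most four observers, for every partition into costs and rewards.*

The same method applies to three observers with rates in $\mathbb Z$. An optimal vertex has support of some size $s\le3$. The homogeneous constraints on $\sum\lambda_j(p_j-\gamma)$ comprise $s-1$ independent equations and $4-s$ inequalities. Adding $3-s$ slack variables gives a system (3). In the other direction, in the proof of Theorem 5 we may subtract the cost from each reward, discard the cost and phase $0$, and use target zero. This gives:

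**Theorem 11.** *With rates in $\mathbb Z$, Pareto domination is decidable for three observers. For four it is at least as hard as the rank problem of Theorem 5.*

## A Singular Systems: Proof of Proposition 7

Let $M$ and $\bar M$ be the coefficient matrices of $a,b,c$ and of their initial forms. We show that $\bar M$ has one of two shapes. One is the familiar space of skew-symmetric matrices [5]. The other has a cubic norm form as its determinant; such forms are also the exceptional case in [3].

### A.1 The two shapes

Lagrange multipliers give $y$, with last entry $1$, such that $(\hat\xi,\nu,y)$ is critical for $\Theta=y^\top\bar M(\hat x)\mu$. Apply Proposition 2 on the least rational subspace containing $y$. It shows that $\bar M$ is $3\times3$, that $y$ is generic, and that $\Theta$ has no radical in $\mu$. It also shows that the rational space $\mathcal V$ of values of $\bar M$ has dimension at least three.

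Put $\Xi=\bar M(\hat\xi)$. The linear map $R:V\mapsto V\nu$ on $\mathcal V\otimes\mathbb R$ has image in $y^\perp$.

*The map $R$ has rank two.* Otherwise $V\nu=\ell(V)v$ for some $\ell$ and $v$. The vector $v$ is generic, since the rows of $\bar M$ are independent. The functional $\ell$ is injective on $\mathcal V$, since $\nu$ is generic. Hence every nonzero $V\in\mathcal V$ is invertible.

Fix such a $V_1$. The numbers $\ell(V)/\ell(V_1)$ stabilise the three-dimensional $\mathbb Q$-span of the entries of $\nu$. They therefore form a cubic field, and the conjugates of $\nu$ diagonalise $V_1^{-1}\mathcal V$. In the resulting coordinates $\Theta=\sum x_i\mu_iy_i$.

The three vectors of a critical point of this form have disjoint supports. So our critical point lies on three different axes, and as it is real, the field is totally real. The map $(x,\mu)\mapsto(x_i\mu_i)_i$ is open at such a point. This gives points of $Z$ near $P$ with $\bar c>0$, a contradiction.

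*A second-order condition.* By homogeneity we may let $x_0$ vary too. The Hessian $(V,\delta)\mapsto y^\top V\delta$ is then nonpositive on the tangent space $V\nu+\Xi\delta=0$. Every $\delta$ occurs in this space, because $R$ maps onto $y^\perp$. Adding arbitrary elements of $\ker R$ to $V$ shows that $y^\top V=0$ for all $V\in\ker R$.

Consequently, for any $V_1,V_2,V_3\in\mathcal V$, the cubic $\det(V_1\mu,V_2\mu,V_3\mu)$ is critical at $\nu$. To see this, change the $V_i$ by a real basis change so that $V_3\in\ker R$. The derivative is $\det(V_1\nu,V_2\nu,V_3\delta)$, and all three columns lie in $y^\perp$.

*The skew shape.* Suppose all these cubics vanish identically. Choose $V_1,V_2$ with $V_1\nu,V_2\nu$ independent. Divide $V_1\mu\times V_2\mu$ by the greatest common divisor of its entries, obtaining $Y(\mu)$. Then $Y(\mu)^\top V\mu=0$ for all $V\in\mathcal V$, and $Y(\nu)$ is proportional to $y$.

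The vector $Y$ is not constant, since $y$ is generic. If it were quadratic, then $V\mu\times V_2\mu$ and $V_1\mu\times V\mu$ would be constant multiples of $Y$, forcing $\dim\mathcal V=2$. So $Y=L\mu$, and $L$ is invertible since $y$ is generic. Hence $L^\top\mathcal V$ is the space of skew-symmetric matrices.

*The norm shape.* Otherwise, by Proposition 3, all the cubics are multiples of one form without nontrivial rational zeros. The kernel of $V\mapsto V\mu$ is then the same for all rational $\mu\ne0$. So this kernel is zero, and $\dim\mathcal V=3$.

Up to scaling, $\nu$ is defined over a cubic field. So are $\Xi$ and $y$, which are determined by $R$. Use the conjugates of these three vectors as bases. All three conjugate triples are critical, so
$$\Theta=\sum_{\{i,j,l\}=\{1,2,3\}}\theta_{ijl}\,x_i\mu_jy_l .$$
Since $R$ has rank two, $\theta_{213}\theta_{312}\ne0$. By conjugation all six coefficients are nonzero.

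Both $\det\bar M$ and the cubic in $\mu$ are the product of the three coordinates times $\theta_{123}\theta_{231}\theta_{312}+\theta_{213}\theta_{321}\theta_{132}$. So $\det\bar M$ is a nonzero multiple of $x_1x_2x_3$.

### A.2 Reduction to the determinant

In both shapes $\Xi$ has rank two. Its first two rows are independent, as $y_3=1$. Along any sequence with limit near $\xi$, the equations therefore have a solution $\mu_T$ with limit near $\nu$. There $c$ has the sign of $f=\pm\det M$, for a fixed choice of sign. We have $f(x^*)\ge0$, and it suffices to achieve $f(x_T)\ge0$.

Give the matrix position $(i,j)$ the grade $\alpha_i-\beta_j$. Choose a homogeneous basis $V_1,\dots,V_9$ of all matrices, with grades $\omega_1,\dots,\omega_9$, such that $V_1,V_2,V_3$ span $\mathcal V$. Write $M=\sum s_l(x)V_l$. Then $s_1,s_2,s_3$ have weights $\omega_1,\omega_2,\omega_3$ and independent initial forms, while $\operatorname{wt}s_l<\omega_l$ for $l\ge4$.

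Take $s=(s_1,s_2,s_3)$ among the homogeneous coordinates, and call the other homogeneous coordinates $z$-variables. Put $\Omega=\sum\alpha_i-\sum\beta_j$.

Every row of $\Xi$ has at least two nonzero entries, since $\Xi\nu=0$, and no column vanishes. Hence:

$$\text{if }\omega_1=\omega_2=\omega_3=\omega,\text{ then }\alpha_i-\beta_j=\omega\text{ for all }i,j,\text{ and }\Omega=3\omega. \tag{6}$$

### A.3 The skew shape

If $f=0$, or if $\bar f$ is positive at points arbitrarily near $\xi$, rounding suffices. Otherwise the cubic form $\bar f$ has a local maximum $0$ at $\hat\xi$. We show that this is impossible.

We have
$$\det M=\sum_{l\ge4}s_l\,q_l(s)+(\text{terms with at least two factors among }s_4,\dots,s_9).$$
The quadratic forms $q_l$ are linearly independent. Indeed, in skew coordinates the first sum is $s^\top\bigl(\sum_{l\ge4}s_lV_l\bigr)s$, and $s^\top Vs$ vanishes identically only for skew $V$.

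For a $z$-variable that occurs in $M$, let $\delta_z>0$ be the least value of $\omega_l-\operatorname{wt}z$ over the $s_l$ containing it. By independence, $f$ has a term of weight $\Omega-\delta_z$. Every term containing $z$ and a second $z$-factor has smaller weight. Therefore
$$\bar f=C(s)+\sum_z z\,q_z(s)$$
for a cubic form $C$ and quadratic forms $q_z$.

By (1) and genericity, every $q_z$ vanishes. By Proposition 3, $C$ contains each of $s_1^3,s_2^3,s_3^3$. So the three weights are equal, and (6) gives $\operatorname{wt}f=\Omega$. But the expansion of $\det M$ shows that $\operatorname{wt}f<\Omega$.

### A.4 The norm shape

The cubic field has a complex place, since otherwise $x_1x_2x_3$ changes sign near $\xi$ and the system is not singular. The form $\det\bar M$ contains the cube of each $\bar s_i$, so (6) applies. Thus $\omega>0$, and all $z$-variables in $M$ have weight less than $\omega$.

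Write $\dagger$ for complex conjugation. In the bases of conjugates, $M$ becomes
$$\begin{pmatrix}d&p&p^\dagger\\ q&d'&m\\ q^\dagger&m^\dagger&d'^\dagger\end{pmatrix}.$$
Let $X,X',X'^\dagger$ be the three conjugate linear forms in $s$, with $X(\xi)>0$ and $X'(\xi)=0$. The diagonal entries are Galois-conjugate forms in $z$ alone. Modulo forms in $z$, the entry $m$ is a nonzero multiple of $X$, and $p,q$ are nonzero multiples of $X'$. Write $q=\kappa p+r$, where $r$ is a form in $z$.

The determinant is
$$d(|d'|^2-|m|^2)+2\operatorname{Re}(pq^\dagger m)-2\operatorname{Re}(pqd'^\dagger).$$
When $z=o(X)$, completing the square gives
$$f/X=\Psi-C_1|p-C_2r|^2+o\bigl(|Xd|+|r|^2+|p-C_2r|^2\bigr),\qquad \Psi=C_3Xd+C_4|r|^2. \tag{7}$$
Here $C_3$ is real and nonzero, and $C_1,C_4>0$ because the system is singular. At $x^*$ the same formula holds with an infinitesimal error factor.

If $d$ and $r$ were both zero, (7) would force $p(x^*)=0$. This is impossible by linear disjointness, since $p$ is a nonzero affine form with algebraic coefficients. So $\Psi\ne0$, and (7) gives $\bar\Psi(\xi)\ge0$.

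We can make $\bar\Psi$ positive by a small change of $X$ and of the nonconstant $z$-variables. If $\bar\Psi=C_4|\bar r|^2$, this is clear. If the term $C_3X\bar d$ is present and $\bar d(\xi)\neq0$, vary $X$. If it is present and $\bar d(\xi)=0$, vary $z$ to make $C_3\bar d>0$. Call the resulting point $\eta$.

Round all coordinates other than $s$. The equation $p=C_2r$ now defines a line in $s$-space with generic direction. By Kronecker's theorem, for each $\varepsilon>0$, every segment in that direction of a sufficiently large fixed length passes within $\varepsilon$ of the congruence class. So there is a sequence $x_T\rightsquigarrow\eta$ on which $|p-C_2r|$ stays below any prescribed positive constant. As $\operatorname{wt}\Psi\ge0$ and $\bar\Psi(\eta)>0$, formula (7) gives $f(x_T)>0$. ∎

## B Points on a Quadric: Proof of Proposition 8

Put $g=0$ in part 2. Choose coordinates so that some of them, together with $1$, span the same space as the entries of $u$ together with $1$. Obtain the other coordinates by rounding. Permute rows and columns so that $a_1$ has the largest weight $\omega$ and $b_2$ the smallest.

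Let $G$ be the group of matrices in $\mathrm{SL}_2(\mathbb Z)$ congruent to $I$ modulo a sufficiently divisible integer. The multipliers $m,m'$ below are multiples of that integer. Multiplication by $G$ on either side preserves the determinant and the congruence class. We use the standard fact that every $G$-orbit on the real projective line is dense.

In each case we construct a smaller *seed* $u_0$ with the required determinant, and enlarge it using $G$. Cases 1 and 2 need only $\bar u(\eta)\ne0$, and achieve any given accuracy for all large $T$. A diagonal argument then gives convergence along any prescribed sequence of $T$.

**Case 1: equal weights, four independent initial forms.** If $g=0$, take $u_0=u(x^\circ)$. Otherwise round $T^{g/2}\operatorname{diag}(1,\kappa)$. By symmetry assume that the first row $a_0$ of $u_0$ has size comparable to $u_0$; its direction converges. For fixed $\gamma_1,\gamma_2\in G$,
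$$\gamma_1\begin{pmatrix}1&0\\m&1\end{pmatrix}u_0\gamma_2=m(\gamma_1e_2)(a_0\gamma_2)+O(|u_0|).$$
Choose $\gamma_1,\gamma_2$ to approximate the column and row directions of the rank-one matrix $\bar u(\eta)$. Since $|u_0|=o(T^\omega)$, we can then choose $m$ to match its size and sign.

**Case 2: equal weights, initial forms spanning three dimensions.** The relation has the form $\operatorname{tr}(B\bar u)=0$, and $B$ is invertible by (4). Multiplying $u$ by a constant matrix, we may assume that $z=b_1-a_2$ has weight $\zeta<\omega$. We take $\zeta=0$ if $z$ is constant.

Now $\bar u(\eta)=\pm pp^\top$ for some vector $p$. Also $\det u=\det S+z^2/4$, where $S$ is the symmetric part of $u$. Put $\lambda=\max(\zeta,g/2)<\omega$. We need a seed of size $O(T^\lambda)$ in which $z$ meets its target and $\pm e^\top u_0e$ is positive of order $T^\lambda$, for a fixed integer vector $e$.

- If $\lambda=0$, take $u(x^\circ)$. The list $\mathcal L=\{a_1,b_2\}$ ensures the sign.
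- If $g>0$ and $g\ge2\zeta$, round $z$ and $S=\pm T^\lambda\operatorname{diag}(1,\delta)$, choosing $\delta$ to give the required determinant.
- If $g<2\zeta$, apply Case 1 at weight $\zeta$. Use the target $S=\pm\operatorname{diag}(1,-\bar z(\eta)^2/4)$ together with $\bar z(\eta)$.

The map $u\mapsto\gamma u\gamma^\top$ fixes $z$. Take $\gamma=\gamma_1(I+me'e^\top)$, where $e'\neq0$ is an integer vector orthogonal to $e$. Then
$$\gamma u_0\gamma^\top=m^2(e^\top u_0e)(\gamma_1e')(\gamma_1e')^\top+O(|m|T^\lambda),$$
and we choose $\gamma_1$ and $m$ as before.

**Case 3: equal weights, initial forms spanning two dimensions.** After multiplication by a constant matrix, the rational values of $\bar u$ form a real quadratic field of matrices. Write $u=X+Y$, with $X$ in that field and $Y$ orthogonal to it for the determinant form. Then
$$\det u=X'X''+\det Y,$$
where $X',X''=s_1\pm s_2\sqrt D$ are the conjugates of $X$. The determinant is anisotropic over $\mathbb Q$ on the complement.

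At $\eta$ we may assume $X''=0$ and $X'=\eta'\ne0$. Choose a unit $\epsilon\in G$ of the field with conjugate $\epsilon'>1$. The map $u\mapsto\epsilon u\epsilon$ fixes $Y$, and multiplies $X'$ by $\epsilon'^2$ and $X''$ by $\epsilon'^{-2}$.

Let $\zeta$ be the largest weight in $Y$, or $0$ if $Y$ is constant. Put $\lambda=\max(\zeta,g/2)$.

If $\lambda=0$, take $u_0=u(x^\circ)$. Putting $s_1,s_2$ in $\mathcal L$ ensures that $X'(x^\circ)$ has the sign of $\eta'$. Iterate the map, and choose $T$ to match $X'$.

If $\lambda>0$, it suffices to find a seed with $X'\sim\eta'T^\lambda$, with $X''=O(T^\lambda)$, and with $Y$ at its target. We then restrict $T^{\omega-\lambda}$ to powers of $\epsilon'^2$. For $g\ge2\zeta$, solve for $X''$ and round. For $g<2\zeta$, give $X$ weight $\zeta$ and use the target $X''=-\det\bar Y(\eta)/\eta'$, where $\bar Y$ is the part of weight $\zeta$. The new initial matrix ranges over a nondegenerate space of dimension four or three, so Case 1 or Case 2 gives the seed.

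For the sign condition in Case 2, let $\bar Y(\eta)$ shrink to zero. This joins the new target to $\bar u(\eta)$ through nonzero singular matrices, so both have the same sign $\pm$. It is therefore enough to put the trace of the normalised matrix in $\mathcal L$.

**Case 4: $\operatorname{wt}a_1=\operatorname{wt}a_2>\operatorname{wt}b_1=\operatorname{wt}b_2=\omega_0$, or its transpose.** By (4) the four initial forms are independent. We need a seed whose second row meets its target and whose first row is $o(T^\omega)$.

If $g>\omega_0$, round the second row and a suitable first row of size $T^{g-\omega_0}$. If $g\le\omega_0$, apply Case 1 at weight $\omega_0$. Then add $m$ times the second row to the first.

**Case 5: $a_1$ has strictly largest weight.** Let $\omega_0=\operatorname{wt}b_2$. It suffices to meet the targets of the coordinates other than $a_1$, since $a_1=(a_2b_1+Q)/b_2$.

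If $g>\omega_0$, round those coordinates and choose $a_1$ to obtain $Q=\kappa T^g+O(b_2)$. If $g=0$ and $b_2$ is constant, round them in a finer congruence class and solve exactly for $a_1$.

Otherwise $\omega_0>0$ and $g\le\omega_0$. Case 1 gives a seed of size $T^{\omega_0}$ in which $b_2$ meets its target. Row and column operations add $mb_2$ to $a_2$ and $m'b_2$ to $b_1$. This places each of them within $O(b_2)$ of any desired value.

That is enough unless, after rescaling a column, $z=b_1-a_2$ has weight at most $\omega_0$. In that event a constant column operation makes $z$ either constant or a coordinate distinct from $b_2$. Use Case 1 or Case 2 at weight $\omega_0$ to meet the targets of both $b_2$ and $z$, with target zero for the first row. Any sign condition is supplied by $b_2\in\mathcal L$. Then take $m=m'$. ∎

## C An Inequality on a Quadric: Proof of Proposition 9

The first step of the following proof is the convexity argument of Ahmadi and Zhang [1, Theorem 4.3].

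**Proposition 12.** *Let $f\ne0$ be a rational polynomial of degree at most three whose cubic part is zero or has a rational linear factor. If $\bar f(\xi)\ge0$, then $\bar f$ is positive at points arbitrarily near $\xi$.*

*Proof.* Otherwise every zero of $\bar f$ near $\xi$ is critical. Homogenise $\bar f$ to a cubic form, with symmetric trilinear form $\tau$. The form vanishes on the line through any two nearby zeros $v,v'$. Their midpoint is thus critical too, which gives $\tau(v,v',\cdot)=0$.

Take $v=\hat\xi$ and $v'=(1,(T^{w_j}\xi_j)_j)$ with $T$ near $1$. The identity extends to all $T>0$ by analyticity. Letting $T\to0$ gives $\tau(\hat\xi,e_0,\cdot)=0$, so $\tau(\cdot,e_0,\cdot)=0$ by genericity.

Hence $\bar f$ is the initial form of the cubic part of $f$. It is a rational linear form times a rational quadratic form. The first is nonzero at $\xi$, so the second is critical there, which is impossible. ∎

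We turn to Proposition 9. Its hypotheses are preserved by permuting or rescaling the rows and columns of $u$, with corresponding changes to $a_3,b_3,c_1,c_2$. They are also preserved by transposition, which exchanges $(a_3,b_3)$ with $(c_1,c_2)$.

Assume that $a_1$ has the largest weight $\omega$. Put $\Omega=\operatorname{wt}H=\omega+n(b_3)+n(c_2)$. Call $u$ *steep* if both of the *gaps*
$$n(a_3)-n(b_3)=\omega-\operatorname{wt}b_1,\qquad n(c_1)-n(c_2)=\omega-\operatorname{wt}a_2$$
are positive. By Proposition 8(2), we may assume that $F\ne0$ and that $\bar F$ has a local maximum $0$ at $\xi$ on the quadric $\bar Q=0$.

**Step 1: bounding the weights.** We show that $u$ is steep and $\operatorname{wt}F\le\omega$. We also show that either $\Omega\le\omega$, or $b_2$ is constant and $\deg F\le2$.

If $u$ is not steep or $\operatorname{wt}F>\omega$, then $\bar F$ has no linear part. Indeed, scaling all coordinates of weight $\operatorname{wt}F$ then preserves the quadric. It scales the linear part of $\bar F$ and fixes the other terms, and a nonzero linear part is nonzero at $\xi$.

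Suppose that $\bar H$ has no term of degree at most one. Then $\operatorname{wt}F\ge\Omega$. Moreover $\bar F$ has a linear part, since otherwise $\bar F=\bar H$ would be nonzero at $\xi$. The claims follow.

Otherwise one of the four products has two factors of weight or bound zero. There are two possibilities.

- *Neither is an entry of $u$.* Then $n(b_3),n(c_2)\le0$, so $\Omega\le\omega$. Also $\operatorname{wt}F\le\omega$, as otherwise $\bar F$ would be linear. If a gap vanished, then $a_3$ or $c_1$ would be constant, and $F$ would be an affine form plus a product of two affine forms. Having no linear part, $\bar F$ would be a product of linear forms and nonzero at $\xi$. So $u$ is steep.
- *One is an entry of $u$.* By (4) it is $b_2$, and $u$ is steep. By transposition assume $n(a_3)=0$. Then $b_3=0$, and $F$ is an affine form plus a multiple of $b_1c_2$. The same argument about products gives $\operatorname{wt}F\le\omega$.

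**Step 2: eliminating $a_1$.** Take $a_1$ as a coordinate and assume $b_2(x^*)>0$. By Step 1, $F=\theta a_1+F_0$, with $\theta$ rational and $F_0$ free of $a_1$. On $Q=k$ we have $b_2F=G$, where
$$G=\theta(a_2b_1+k)+b_2F_0 .$$
Near $\xi$ the quadric is a graph over the other coordinates. So we may assume that $G\ne0$ and that $\bar G$ has an unconstrained local maximum $0$ at $\xi$.

The cubic part of $F$ is zero or has a rational linear factor. Indeed, if $\Omega\le\omega$, then $b_3=0$, or $c_2=0$, or both are constant. Proposition 12 therefore excludes $\theta=0$, when applied to $F_0$. It also excludes constant $b_2$, when applied to $G$.

Thus $\Omega\le\omega$ and $\bar G=\theta\bar a_2\bar b_1+\bar b_2F_\omega$, where $F_\omega$ is the part of $F_0$ of weight $\omega$. Scaling as in Step 1 shows that $F_\omega$ has no linear part. It is nonzero, since $\bar G(\xi)=0$. So $\Omega=\omega$, and $F_\omega$ is the nonlinear part of $\bar H$.

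If $n(b_3)>0$, then $c_2=0$ and $\bar H$ is homogeneous of degree at least two. Euler's identity at the critical zero $\xi$ of $\bar G$ would give $\bar a_2(\xi)\bar b_1(\xi)=0$, which is false. The case $n(c_2)>0$ is symmetric. Hence $n(b_3)=n(c_2)=0$. So $b_3,c_2$ are constant, and
$$\operatorname{wt}a_3\le\operatorname{wt}a_2-\operatorname{wt}b_2,\qquad \operatorname{wt}c_1\le\operatorname{wt}b_1-\operatorname{wt}b_2 .$$

Assume $\operatorname{wt}a_2\ge\operatorname{wt}b_1$, and take $a_2$ and $b_2$ as coordinates. The coordinate $a_2$ occurs in neither $a_3$ nor $c_1$. If $\bar b_1$ were independent of $\bar a_2$, we could take $b_1$ as a coordinate too. Then $\bar G$ would be affine in $a_2$, with a coefficient whose derivative in $b_1$ is $\theta$. This contradicts (1).

After rescaling a column, $z=b_1-a_2$ therefore has smaller weight than $a_2$. After subtracting a multiple of $(a_2,b_2,c_2)$ from $(a_1,b_1,c_1)$, it is either constant or a coordinate distinct from $b_2$.

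**Step 3: completing the square.** Let $y$ denote the coordinates other than $a_1,a_2$. We can write
$$F=\theta a_1+2\theta E(y)a_2+F_1(y),$$
where $E$ is affine and the cubic part of $F_1$ is divisible by $b_2$. Put
$$r=a_2+b_2E,\qquad a'=a_1+(2a_2+z)E+b_2E^2,$$
$$\Psi=zE+b_2E^2-F_1/\theta,\qquad \Delta=z^2+4b_2\Psi-4k .$$
Direct calculation gives
$$Q=a'b_2-r(r+z),\qquad F=\theta(a'-\Psi),\qquad 4G=\theta\bigl((2r+z)^2-\Delta\bigr).$$
Since $\bar G$ has a maximum in the direction $a_2$, we have $\theta<0$ and $\bar r(\xi)=0$. Also $\Delta(x^*)\ge0$ and $\operatorname{wt}\Delta\le2\operatorname{wt}a_2$.

The change to $(a',r,y)$ is polynomial with polynomial inverse. A sufficiently fine congruence condition on the new coordinates thus implies the required one on $x$. Moreover, suppose a sequence on $Q=k$ has $r=o(T^{\operatorname{wt}a_2})$ and $y$ approximating a point near its original limit. Then $x_T$ approximates a point near $\xi$, because $\bar r(\xi)=0$. It remains to find such a sequence with $F\ge0$.

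**Step 4: the case $\operatorname{wt}\Delta>\operatorname{wt}b_2$.** There is $\eta$ arbitrarily near $\xi$ with $\bar\Delta(\eta)>0$. Indeed, if $z^2$ occurs in $\bar\Delta$, then by weight $\bar\Delta$ is a monic quadratic in $z$ and has no local maximum. Otherwise $\bar\Delta=4b_2\bar\Psi$, and Proposition 12 applies to $\Psi$.

We now assign new weights and targets to $r$ and $a'$, identifying weights with real numbers through $\phi$.

- If $2\operatorname{wt}z=\operatorname{wt}\Delta$, give $r$ the weight of $z$ and the target $-\bar z(\eta)/2$.
- Otherwise give $r$ the target $1$ and a weight satisfying $\max(\operatorname{wt}b_2,2\operatorname{wt}z)<2\operatorname{wt}r<\operatorname{wt}\Delta$.

Give $a'$ the positive weight $2\operatorname{wt}r-\operatorname{wt}b_2$, and the target that makes the new initial form of $Q$ vanish.

By (A3), the congruence class contains a rational point with $Q=k$ and $b_2>0$. Adding a large multiple of $b_2$ to $r$, and adjusting $a'$ to keep $Q=k$, also makes $a'>0$. So Proposition 8(2) applies to
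$$\begin{pmatrix}a'&r\\ r+z&b_2\end{pmatrix}.$$
On the resulting sequence $(2r+z)^2=o(\Delta)$, and hence $F>0$.

**Step 5: the case $\operatorname{wt}\Delta\le\operatorname{wt}b_2$.** Now $\Psi$ is constant and $2\operatorname{wt}z\le\operatorname{wt}b_2$. At $x^*$ we have
$$(k-z^2/4)/b_2\le a'\le\Psi .$$
So $A=a'(x^*)$ is finite, and hence rational. Every point with $a'=A$ satisfies $F\ge0$.

If $A=0$, then $r(r+z)=-k\ne0$ at $x^*$. Both factors are nonzero elements of $\mathbb Q\mathfrak M$, so both are finite. Thus $r(x^*)$ is rational and $z$ is constant. Keep this value of $r$, and round $y$.

If $A\ne0$, then $r(x^*)$ has weight at most $g=\frac12\operatorname{wt}b_2$. Give $r$ the weight $g$ and the target $\operatorname{st}(r(x^*)/t^g)$. Round $r$ and the coordinates of $y$ other than $b_2$, in a sufficiently fine congruence class. Then
$$b_2=\frac{r(r+z)+k}{A}$$
has the required residue and limit, and $Q=k$. ∎
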